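\documentclass[prl,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}

\title{The Refractive Index of (Stringy) D-Particle Foam to All Orders in $\alpha'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gas of D-particles around a brane world is the standard string model of space-time foam. It has been argued to delay photons in proportion to their energy, without birefringence and without affecting charged matter. We replace this estimate by the forward amplitude for a photon to scatter off a D-particle, computed at leading order in the string coupling and exactly in $\alpha'$, for the type-IA and type-IIB geometries. Below a sharp capture threshold, the delay is a series in $E^2$ with positive coefficients, whatever the density profile of the foam. There is no linear term. In the type-IA model the threshold for a bare defect is at least $M_s/\sqrt2$, and a uniform bulk density $\varrho$ gives the refractive index $\eta(E)-\eta(0)=\pi^3e^2\varrho E^2/24M_s^6+O(E^4)$. Charged strings on the same stack of branes are refracted exactly like photons. At one defect per string volume, the type-IA foam satisfies the LHAASO timing limit for $M_s\gtrsim10^{12}$~GeV, against $10^{20}$~GeV for the linear law. No red-shift profile lets it explain the MAGIC lag.
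\end{abstract}

\maketitle

\section{Introduction}

If space-time has structure at very short distances, light may cross it as it crosses a medium. Even a minute dispersion could then accumulate to a measurable lag between photons from a distant source~\cite{nature}. To turn such a measurement into a statement about quantum gravity, one needs a model in which the dispersion can be calculated.

String theory offers one. In D-foam~\cite{Dfoam}, our world is a brane surrounded by point-like D-brane defects. A photon is an open string, which may split on a defect and be re-emitted. By analogy with the high-energy scattering of open strings~\cite{sst}, each encounter was assigned the delay~\cite{emn,li}
\begin{equation}\label{linear}
\delta t\sim\alpha'E ,
\end{equation}
where $\alpha'=\ell_s^2=M_s^{-2}$. Mavromatos~\cite{source} summed (\ref{linear}) over $n(z)$ defects per string length. He argued that a density which falls with the red-shift $z$ reconciles the lag seen by MAGIC~\cite{magic} with the FERMI data on GRB~090510~\cite{fermi}. The model has since been challenged with ultra-high-energy photon data~\cite{mls} and defended~\cite{reply}. Both sides took (\ref{linear}) as given, and linear dispersion remains the basis of current D-foam phenomenology~\cite{lima}. Local effective theories admit no linear dispersion without birefringence~\cite{eft}, but capture was held to lie outside their scope.

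The question can be decided within string theory, because a refractive index is fixed by a forward scattering amplitude. To our knowledge this amplitude has not been computed. Ref.~\cite{emn} minimizes the energy of a stretched string, and Ref.~\cite{li} studies the rescattering of the two halves of a photon that is assumed to have split. The closest calculations concern closed strings scattering off D-branes~\cite{hk}, disc amplitudes of strings with mixed boundary conditions~\cite{hashimoto,abl}, and one-loop two-point functions at brane intersections~\cite{bhk}. We use their methods. The new feature is that the energy and the spatial momentum of the photon flow along directions with different boundary conditions. The on-shell two-point function is then a non-trivial function of the energy.

Our main result is this function, Eq.~(\ref{main}). From it we obtain the capture threshold (\ref{threshold}) and the delay law (\ref{delay}), with explicit coefficients. The calculation confirms that the foam is sub-luminal and not birefringent. It does not confirm (\ref{linear}), nor the claim that charge conservation protects charged strings. As in the derivations of (\ref{linear}), the defects are static and their effects are added linearly.

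\section{Vacuum Dispersion and Photon Arrival Times}

Let $f(E)$ be the forward amplitude of one scatterer, and define its polarizability by $\chi=4\pi f/E^2$. To first order in the number density $\rho$, the refractive index and the total cross section are~\cite{lax}
\begin{equation}\label{index}
\eta(E)=1+\tfrac12\rho\,\chi(E),\qquad \sigma_{\rm tot}=E\,{\rm Im}\,\chi(E).
\end{equation}
Only $\Delta\chi(E)=\chi(E)-\chi(0)$ affects the lag between photons of different energies. The group index is $\partial(E\eta)/\partial E$. A local delay is dilated by $1+z'$, and the cosmic time element is $dz'/[(1+z')H]$~\cite{jp}. A photon of observed energy $E$ therefore lags behind a soft one by
\begin{equation}\label{lag}
\Delta t(E,z)=\int_0^z\frac{dz'}{H(z')}\,\frac{\rho(z')}{2}\,
\frac{\partial\,[\omega\,\Delta\chi(\omega)]}{\partial\omega}\bigg|_{\omega=(1+z')E}.
\end{equation}

Timing limits are quoted for the velocities $1-E/E_{\rm QG,1}$ and $1-\frac32(E/E_{\rm QG,2})^2$. From photons of $0.2$--$7$~TeV from GRB~221009A, at $z=0.151$, LHAASO finds at 95\% confidence~\cite{lhaaso}
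\begin{equation}\label{limits}
E_{\rm QG,1}>1.0\times10^{20}~{\rm GeV},\qquad E_{\rm QG,2}>6.9\times10^{11}~{\rm GeV}.
\end{equation}
We use the flat cosmology of that analysis, with $H_0^{-1}=4.6\times10^{17}$~s and $\Omega_M=0.315$.

\section{Brane Models of Foam and the Photon-Defect Amplitude}

We consider flat branes, parallel or perpendicular to each other, with any compact dimensions forming a torus. Let $\nu$ be the number of Neumann-Dirichlet (ND) directions, that is, directions along exactly one of the brane world and the defect. The three large dimensions are among them and $\nu$ is even, so $\nu=4$, $6$ or $8$. The type-IA foam~\cite{Dfoam,emn}, with D0-branes near D8-branes, has $\nu=8$. The type-IIB foam~\cite{li}, with wrapped D3- and D7-branes, has $\nu=4$.

A string stretched from the brane world to a defect at distance $y$ has classical mass $m=y/2\pi\alpha'$. Winding and Kaluza-Klein sectors give further terms of the same form with other values of $m$. We include them in the distribution $\rho(z,dy)\ge0$ of defects per unit three-volume. The end of the string on the brane world has charge $e$ under the canonically normalized four-dimensional photon, with $e^2\propto g_s$. A D0-brane can be treated as static for $y\gg g_s^{1/3}\ell_s$~\cite{dkps}. Statements at $y=0$ refer to the limit in which $g_s\to0$ is taken first.

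The lowest world-sheet that joins the photon to the defect is an annulus with one boundary on each brane. Both photons are inserted on the brane-world boundary. In the open channel this diagram describes a photon that splits into two stretched strings which then rejoin, so it is precisely the capture and re-emission process of Refs.~\cite{emn,li,source}. We shall show that it gives, for either polarization,
\begin{equation}\label{main}
\boxed{\;\chi_\nu(E,y)=\frac{\sqrt\pi\,e^2}{2M_s^3}\int_0^\infty\frac{ds}{\sqrt s}\;e^{-y^2/\alpha's}\int_0^1dx\;w_\nu(x,s)\,e^{4\alpha'E^2L(x,s)}\;}
\end{equation}
where
\begin{equation}\label{Lw}
L=\sum_{r\ge1}\frac{1-\cos2\pi rx}{r\sinh rs},\qquad
w_8=\sum_{r\in\mathbb Z}\frac{e^{2\pi irx}}{\cosh^2(rs/2)},\qquad
w_6=\frac{4\pi}{s}\,\frac{w_8+\vartheta_3^2\vartheta_4^2}{\vartheta_3^2+\vartheta_4^2},\qquad
w_4=\Big(\frac{4\pi}{s}\Big)^2 .
\end{equation}
Here $\vartheta_a(x)=\vartheta_a(x|\,is/2\pi)$ are the Jacobi functions, with $\vartheta_3(x+1)=\vartheta_3(x)$, and $\vartheta_a\equiv\vartheta_a(0)$. For $\nu=8$ the region $s\to\infty$ contains a divergent constant, independent of $E$ and $y$. It is the arbitrary zero of a Newtonian potential in one transverse dimension, and it cancels in $\Delta\chi$.

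\emph{The correlator.} The one-loop action of the stretched strings is $-\int(d\beta/\beta)\,{\rm STr}\,e^{-\beta L_0}$, with a Wilson loop inserted on the brane-world boundary. Both orientations are counted in this expression. Let $x\in[0,1]$ parametrize that boundary. The photon vertex is~\cite{polchinski}
\begin{equation}
V_{\epsilon,k}=\big[\epsilon\cdot\partial_xX-2i\alpha'(k\cdot\psi)(\epsilon\cdot\psi)\big]e^{ik\cdot X},\qquad
k=(E,\vec k),\quad \epsilon^0=\vec\epsilon\cdot\vec k=0 .
\end{equation}
A wave $\epsilon\,e^{ik\cdot X}+{\rm c.c.}$ has Euclidean Maxwell action $\vec k^2-E^2$ per unit four-volume. By (\ref{index}), each defect adds $-E^2\chi$ per unit time. Expanding the Wilson loop to second order and integrating over the loop energy gives
\begin{equation}\label{start}
E^2\chi\;\epsilon\cdot\epsilon'=-e^2\int_0^\infty\frac{d\beta}{\beta}\,\frac{e^{-\beta\alpha'm^2}}{\sqrt{4\pi\alpha'\beta}}\int_0^1dx\sum_AZ_A\,\langle V_{\epsilon,k}(x)V_{\epsilon',-k}(0)\rangle_A ,
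\end{equation}
where $A$ labels the spin structure and $Z_A$ is the oscillator trace. We pass to the closed-channel modulus $s=4\pi^2/\beta$, for which $\beta\alpha'm^2=y^2/\alpha's$.

The world-sheet is a cylinder of unit circumference and length $s/4\pi$. Solving Laplace's equation mode by mode, one finds on the Neumann boundary
\begin{equation}
\langle X(x)X(0)\rangle=2\alpha'\sum_{r\ge1}\frac{\cos2\pi rx}{r}
\begin{Bmatrix}\coth(rs/2)\\ \tanh(rs/2)\end{Bmatrix}+{\rm const}
=-2\alpha'\ln\begin{Bmatrix}P_N\\ P_D\end{Bmatrix}+{\rm const}.
\end{equation}
The upper line holds for time, which is Neumann on the defect, and the lower line for space, which is Dirichlet. The constants drop out in the forward direction. With the normalization $P_{N,D}\simeq x$ at small $x$, the Fourier series of the theta functions~\cite{ww} give
\begin{equation}\label{P}
P_N=\frac{\vartheta_1(x)}{\vartheta_1'(0)},\qquad \frac{P_D'}{P_D}=f_2,\qquad \frac{P_N}{P_D}=e^{2L},\qquad
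f_a(x)\equiv\frac{\vartheta_1'(0)\,\vartheta_a(x)}{\vartheta_a\,\vartheta_1(x)} .
\end{equation}
The fermion propagators in the time and space directions are $(S_N,S_D)=(f_3,f_4)$ in the Neveu-Schwarz (NS) trace and $(f_4,f_3)$ in the Ramond (R) trace. Put $\lambda=2\alpha'E^2$. All contractions of $\epsilon$ with $k$ vanish, so on shell
\begin{equation}\label{wick}
\langle VV\rangle_A=-2\alpha'\,\epsilon\cdot\epsilon'\,\Big(\frac{P_N}{P_D}\Big)^{\lambda}\Big[-(\ln P_D)''+\lambda\,S_D(S_D-S_N)\Big].
\end{equation}
The polarizations appear only through $\epsilon\cdot\epsilon'$, so there is no birefringence.

\emph{The sum over spin structures.} The two traces containing $(-1)^F$ do not contribute. The NS trace has $\nu$ fermion zero modes. Two vertices can absorb them only for $\nu=4$, where they give $\varepsilon^{ijkl}k_i\epsilon_jk_k\epsilon'_l=0$. The R trace has $10-\nu$ zero modes. The vertices can absorb only that of $\psi^0$, and the single supercurrent insertion absorbs one more, so this trace vanishes for $\nu=4,6$. For $\nu=8$ (cf.~\cite{billo}), one vertex is in the $-1$ picture, the supercurrent supplies $y\psi^9$, and the other vertex supplies $E\psi^0$. The remaining contraction is proportional to $f_2(x)e^{2\lambda L}$. It is odd in $x$ and cancels between the two orderings of the photons.

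For the other two traces, let $\theta_a$ and $\eta_D$ be the theta constants and the Dedekind function at the open-channel modulus $i\beta/2\pi$. Then~\cite{polchinski,billo}
\[
Z_{\rm NS}=\tfrac12\Big(\frac{\theta_3}{\eta_D^3}\Big)^{4-\nu/2}\Big(\frac{\theta_2}{\theta_4}\Big)^{\nu/2},\qquad
Z_{\rm R}=-\tfrac12\Big(\frac{\theta_2}{\eta_D^3}\Big)^{4-\nu/2}\Big(\frac{\theta_3}{\theta_4}\Big)^{\nu/2}.
\]
Using $\theta_2\theta_3\theta_4=2\eta_D^3$ and $(\theta_2,\theta_3,\theta_4)=\sqrt{s/2\pi}\,(\vartheta_4,\vartheta_3,\vartheta_2)$, these become
\begin{equation}\label{Z}
Z_{\rm NS}=\frac12\Big(\frac{4\pi}{s}\Big)^{4-\nu/2}\frac{\vartheta_4^{\nu-4}}{\vartheta_2^4},\qquad
Z_{\rm R}=-\frac12\Big(\frac{4\pi}{s}\Big)^{4-\nu/2}\frac{\vartheta_3^{\nu-4}}{\vartheta_2^4}.
\end{equation}
Up to a common scale, $f_2,f_3,f_4$ are the Jacobi functions cs, ds, ns. Hence~\cite{ww}
\begin{equation}
f_3f_4=-f_2',\qquad f_4^2=f_2^2+\pi^2\vartheta_3^4,\qquad f_3^2=f_2^2+\pi^2\vartheta_4^4 .
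\end{equation}
The weighted sum of the square brackets in (\ref{wick}) is therefore
\begin{equation}\label{sum}
(Z_{\rm NS}+Z_{\rm R})\big[-f_2'+\lambda(f_2^2+f_2')\big]+\lambda\pi^2\big(Z_{\rm NS}\vartheta_3^4+Z_{\rm R}\vartheta_4^4\big).
\end{equation}

We integrate the first term, $-f_2'$, by parts against $(P_N/P_D)^\lambda$. Since $f_2e^{2\lambda L}=1/x+O(x)$, the end points give a pure pole with no finite part. The pole is cancelled by the contact term in $\langle\partial X\,\partial X\rangle$, as gauge invariance requires. Thus $-f_2'$ is replaced by $\lambda f_2\,[\vartheta_1'(x)/\vartheta_1(x)-f_2]$, and the square bracket in (\ref{sum}) becomes
\begin{equation}
\lambda\,\frac{[f_2(x)\vartheta_1(x)]'}{\vartheta_1(x)}=-\lambda\pi^2w(x),\qquad
w(x)\equiv-\frac{\vartheta_1'(0)\,\vartheta_2'(x)}{\pi^2\,\vartheta_2\,\vartheta_1(x)} .
\end{equation}
The function $w$ has period one and is analytic for $|{\rm Im}\,x|<s/2\pi$. The quasi-periodicity of $\vartheta_1$ and $\vartheta_2$ gives, for $-s/2\pi<{\rm Im}\,x<0$,
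\begin{equation}
w(x)+w\Big(x+\frac{is}{2\pi}\Big)=-\frac{2i}{\pi}f_2(x)=4\sum_{r\in\mathbb Z}\frac{e^{2\pi irx}}{1+e^{rs}} .
\end{equation}
Its Fourier coefficients are thus $4/[(1+e^{rs})(1+e^{-rs})]$, which shows that $w=w_8$. Expression (\ref{sum}) has now become
\begin{equation}
\lambda\pi^2\big[-(Z_{\rm NS}+Z_{\rm R})\,w_8+Z_{\rm NS}\vartheta_3^4+Z_{\rm R}\vartheta_4^4\big]=\tfrac12\lambda\pi^2w_\nu ,
\end{equation}
by (\ref{Z}) and $\vartheta_2^4=\vartheta_3^4-\vartheta_4^4$. Substitution in (\ref{start}) gives (\ref{main}).

We shall also need the open-channel forms of $L$ and $w_8$. Since $e^L=\vartheta_4(x|\,is/\pi)/\vartheta_4(0|\,is/\pi)$, Poisson summation gives
\begin{equation}\label{poisson}
e^{L}=\frac{\sum_{k\in\mathbb Z+1/2}e^{-\beta(x-k)^2/4}}{\sum_{k\in\mathbb Z+1/2}e^{-\beta k^2/4}},\qquad
w_8=\frac{\beta^2}{\pi^2}\sum_{k\in\mathbb Z}\frac{x+k}{2\sinh[\beta(x+k)/2]} .
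\end{equation}
In particular, all three weights $w_\nu$ are positive.

\emph{Defects that have crossed the brane.} A D0-brane that crosses a D8-brane acquires a string in the R ground state, which joins it to the D8-brane~\cite{creation}. Eq.~(\ref{main}) describes a \emph{bare} defect, with no such string. The attached string scatters light at the same order in $g_s$.

Its energy shift is $\delta L_0/2\alpha'm$, so it adds $-(e^2/2\alpha'm)\int_{-\infty}^{\infty}d\tau\,\langle V(\tau)V(0)\rangle$ to (\ref{start}). The correlator is (\ref{wick}) on the infinite strip, multiplied by the zero-mode factor $e^{2\alpha'mE\tau}$, with
\[
P_N=2\sinh\frac\tau2,\qquad P_D=4\tanh\frac\tau4,\qquad S_N=\frac12\coth\frac\tau2,\qquad S_D=\frac{P_D'}{P_D}=\frac1{2\sinh(\tau/2)} .
\]
After the same integration by parts, the two terms proportional to $\lambda$ are $\pm\lambda/[8\cosh^2(\tau/4)]$ and cancel. Only the derivative of the zero-mode factor is left, and it gives
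\begin{equation}\label{string}
\chi_{\rm str}(E,y)=\frac{2\alpha'e^2}{E}\int_0^\infty d\tau\,\frac{\sinh(2\alpha'mE\tau)}{\sinh(\tau/2)}\Big(\cosh\frac\tau4\Big)^{4\alpha'E^2}.
\end{equation}
At $E=0$ this equals $2\pi\alpha'e^2y$, the static polarizability of a classical string of length $y$ with one end fixed.

\emph{Three checks.} (i) For $y\gg\ell_s$ the integral (\ref{main}) is dominated by large $s$, where $L\to0$ and $w_\nu\to(4\pi/s)^{4-\nu/2}$. Take D0-branes smeared with density $\rho_\nu$ parallel to a D$\nu$-brane, whose squared gauge coupling is $(2\pi)^{\nu-2}g_s\ell_s^{\nu-3}$. Then (\ref{main}) gives
\[
\eta^2-1=32\,\pi^{(\nu+5)/2}\,\Gamma\Big(\frac{7-\nu}{2}\Big)\,g_s\ell_s^7\,\rho_\nu\,y^{\nu-7}.
\]
In supergravity, $\eta^2$ equals the D0-brane harmonic function $1+\sum60\pi^3g_s\ell_s^7/r^7$. Smearing it over $\nu$ dimensions gives the same expression, including the coefficient. The achromatic part of (\ref{main}) at large distance is thus the Shapiro delay.

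(ii) For $\beta\to\infty$ at fixed $x\ne0,1$, Eq.~(\ref{poisson}) gives $e^{4\alpha'E^2L}\simeq16^{-\alpha'E^2}e^{\beta\alpha'E^2x(1-x)}$. The prefactor is the square of the ND form factor found on the disc in Ref.~\cite{abl}.

(iii) The terms of $\chi_8$ that are odd in $m$ come from $\beta\to\infty$ at fixed $\tau=\beta x$, where $e^L\simeq e^{-\tau^2/4\beta}\cosh(\tau/4)$. The formula $\int_0^\infty d\beta\,\beta^{-3/2}e^{-p\beta-q/\beta}=\sqrt{\pi/q}\,e^{-2\sqrt{pq}}$ shows that they sum to $-\frac12\chi_{\rm str}$. Continuing $\chi_8$ from $m$ to $-m$ therefore adds exactly $\chi_{\rm str}$. The annulus thus reproduces string creation to all orders in $E$.

\section{Brane-Foam and the Delay of Cosmic $\gamma$ Rays}

Expanding the exponential in (\ref{main}), we obtain
\begin{equation}\label{series}
\Delta\chi_\nu=\frac{e^2}{M_s^3}\sum_{j\ge1}c_j(y)\Big(\frac{E}{M_s}\Big)^{2j},\qquad
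c_j(y)=\frac{\sqrt\pi\,4^j}{2\,j!}\int_0^\infty\frac{ds}{\sqrt s}\,e^{-y^2/\alpha's}\int_0^1dx\,w_\nu L^j .
\end{equation}
Because $L$ and $w_\nu$ are positive, every $c_j$ is positive and decreases with $y$. Crossing symmetry alone would allow a term in $|E|$, so convergence is the essential point. We now show that the radius of convergence is exactly
\begin{equation}\label{threshold}
E_*=m+\sqrt{m^2+\mu^2},\qquad
\mu=\begin{cases}0,&\nu=4\ \ (m>0),\\ M_s/\sqrt2,&\nu=6,8\ \ (m\ge0).\end{cases}
\end{equation}

All terms are positive, so the series converges at a real $E$ if and only if the integral for $\Delta\chi_\nu$ does. The region $\beta\le1$ always converges, since there $L=O(e^{-s})$ and $w_\nu$ is bounded. To treat $\beta\ge1$, we use $\sum_r(1-\cos2\pi rx)/r^2=\pi^2x(1-x)$ and $0\le1/u-1/\sinh u\le\min(u,1/u)$. These give
\begin{equation}\label{Lbound}
0\le\tfrac14\beta x(1-x)-L\le2\sum_{r\ge1}\min\Big(s,\frac1{r^2s}\Big)\le4 .
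\end{equation}
By symmetry we may take $0\le x\le\frac12$. Let $\asymp$ denote equality up to factors bounded above and below, uniformly for $\beta\ge1$. In (\ref{poisson}) the term $k=0$ controls the sum, so $w_8\asymp\beta(1+\beta x)e^{-\beta x/2}$. Also $\vartheta_3^2\asymp\beta$ and $\vartheta_4^2\asymp\beta e^{-\beta/4}$, so $w_6\asymp w_8+\beta^2e^{-\beta/4}\asymp w_8$. The question is thus the convergence of
\begin{equation}
\int_1^\infty\frac{d\beta}{\beta^{3/2}}\int_0^{1/2}dx\;p_\nu\,e^{-\beta\alpha'[m^2+\mu^2x-E^2x(1-x)]},\qquad p_4=\beta^2,\quad p_6=p_8=\beta(1+\beta x).
\end{equation}
The infimum of $(m^2+\mu^2x)/[x(1-x)]$ on $(0,\frac12]$ is $E_*^2$. For $E>E_*$ the square bracket in the exponent is negative on an interval, and the integral diverges. For $E<E_*$ the bracket is at least $(1-E^2/E_*^2)(m^2+\mu^2x)$. For $\nu=4$ this gives exponential convergence. For $\nu=6,8$ it bounds the $x$ integral uniformly in $\beta$, even at $m=0$, and the $\beta$ integral converges. This proves (\ref{threshold}).

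The energy $E_*$ is the total mass of two stretched strings. For $\nu=6,8$ one of them carries half a unit of oscillator excitation. Below $E_*$ the amplitude is real, so by (\ref{index}) \emph{the capture cross section vanishes} at this order. A bare type-IA defect cannot capture a photon of energy below $M_s/\sqrt2$, however close it is to the brane.

The attached string behaves in the same way. The integrand of (\ref{string}), divided by $E$, is a series in $E^2$ with positive coefficients. The integral converges precisely for $2mE+E^2<M_s^2/2$, so its threshold is $E_*=\sqrt{m^2+M_s^2/2}-m$. For a long string this is the lowest vibration frequency, $\pi/2y$.

\emph{The leading coefficient.} For $\nu=8$, the Fourier series (\ref{Lw}) give
\begin{equation}\label{c1}
c_1(y)=2\sqrt\pi\int_0^\infty\frac{ds}{\sqrt s}\,e^{-y^2/\alpha's}\sum_{r\ge1}\frac{h(rs)}{r},\qquad
h(u)=\frac{\tanh^2(u/2)}{\sinh u}=\frac12\frac{d}{du}\tanh^2\frac u2 .
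\end{equation}
Clearly $\int_0^\infty h\,du=\frac12$. The Mellin transform $\int_0^\infty u^{p-1}\cosh^{-2}(u/2)\,du=4\Gamma(p)(1-2^{2-p})\zeta(p-1)$, continued to $p=-\frac12$, gives $\int_0^\infty u^{-1/2}h\,du=2\sqrt\pi\,(1-2^{5/2})\zeta(-\frac32)$. With $\zeta(-\frac32)=-3\zeta(\frac52)/16\pi^2$, we find
\begin{equation}\label{values}
c_1(0)=\frac{3(4\sqrt2-1)}{4\pi}\,\zeta\big(\tfrac32\big)\zeta\big(\tfrac52\big)\simeq3.90,\qquad
\int_0^\infty c_1(y)\,dy=\frac{\pi^3}{12}\,\ell_s .
\end{equation}
Suppose that bare defects fill the bulk on one side of the brane, with $\varrho$ of them per unit three-volume and unit $y$. Then
\begin{equation}\label{uniform}
\eta(E)-\eta(0)=\frac{\pi^3}{24}\,\frac{e^2\varrho\,E^2}{M_s^6}\,\big[1+O(E^2/M_s^2)\big].
\end{equation}

For $\nu=4$, expanding $1/\sinh rs$ in exponentials gives
\begin{equation}
c_1(y)=32\pi^3\Big(\frac{\ell_s}{y}\Big)^3\sum_{r\ge1}\ \sum_{k=1,3,\dots}\frac1r\Big(1+\frac{2y\sqrt{rk}}{\ell_s}\Big)e^{-2y\sqrt{rk}/\ell_s}.
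\end{equation}
In this case (\ref{Lbound}), which holds for all $\beta$, also bounds the whole amplitude for $E<2m$:
\begin{equation}
e^{-16\alpha'E^2}\,\frac{2e^2}{m(4m^2-E^2)}\le\chi_4\le\frac{2e^2}{m(4m^2-E^2)} .
\end{equation}
A type-IIB defect with $m\ll M_s$ is thus an ordinary Lorentz oscillator of frequency $2m$.

\emph{The delay law.} Assume that $(1+z)E$ lies below the thresholds of the defects along the path. Inserting (\ref{series}) in (\ref{lag}) gives
\begin{equation}\label{delay}
\Delta t(E,z)=\frac{e^2}{2M_s^3}\sum_{j\ge1}(2j+1)\Big(\frac E{M_s}\Big)^{2j}\int_0^z\frac{(1+z')^{2j}\,dz'}{H(z')}\int\rho(z',dy)\,c_j(y).
\end{equation}
Attached strings add further positive terms to the $c_j$. This law replaces the linear one of Ref.~\cite{source}. It implies that, for every distribution $\rho(z,dy)$,
\begin{equation}\label{mono}
0\le\Delta t(E_1,z_1)\le\Big(\frac{E_1}{E_2}\Big)^2\Delta t(E_2,z_2)\qquad{\rm for}\quad E_1\le E_2,\ \ z_1\le z_2 .
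\end{equation}

One can also see where the estimate (\ref{linear}) fails. In Ref.~\cite{li}, following \cite{sst}, it is read off from the first term of
\[
\frac1{\sin\pi\alpha'E^2}=-2i\sum_{k\ge0}e^{(2k+1)i\pi\alpha'E^2}.
\]
The terms are echoes separated by $4\pi\alpha'E$ in time. A wave packet of energy $E$ lasts at least a time of order $1/E$, so the echoes are distinct only for $\alpha'E^2\gtrsim1$. At lower energies they overlap and must be summed. Their sum is real and carries no delay.

\emph{Comparison with the data.} For bare type-IA defects, define $N=M_s^{-3}\int\rho(dy)\,c_1(y)/c_1(0)$. This counts the defects per string volume that lie within about a string length of the brane, and it plays the r\^ole of $n$ in Ref.~\cite{source}. Table~\ref{tab} compares the two laws at the density considered there.

\begin{table}[h]
\begin{tabular}{lcccc}
\hline
Source & $z$ & $E$ & Linear law & Eq.~(\ref{delay})\\
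\hline
Mkn 501 & \ 0.034\ \ & 1 TeV & 16 s & $9\times10^{-14}$ s\\
GRB 221009A & 0.151 & 1 TeV & 72 s & $5\times10^{-13}$ s\\
GRB 090510 & 0.903 & \ 31 GeV\ \ & 14 s & $4\times10^{-15}$ s\\
\hline
\end{tabular}
\caption{Delays at first order in the density, for $M_s=10^{18}$~GeV, $n=N=1$ and $e=1$.}\label{tab}
\end{table}

For constant $N$, Eq.~(\ref{delay}) corresponds to $E_{\rm QG,2}=M_s/\sqrt{c_1(0)e^2N}$. The limit (\ref{limits}) is therefore met for
\begin{equation}
M_s>1.4\times10^{12}\,e\sqrt N~{\rm GeV},
\end{equation}
whereas the linear law requires $M_s>1.0\times10^{20}\,n$~GeV. At a conventional string scale the foam passes the timing tests with no need for a density that falls with red-shift.

Conversely, no choice of density profile explains the MAGIC lag. Let the thresholds lie well above 10~TeV, so that the quadratic term dominates. Then (\ref{limits}) bounds the delay at $z=0.151$, and (\ref{mono}) extends the bound to all nearer sources:
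\begin{equation}
\Delta t(E,z)\le0.25~{\rm s}\times(E/{\rm TeV})^2,\qquad z\le0.151 .
\end{equation}
This holds for any $\nu$ and any $\rho(z,dy)$. It allows at most 25~s at 10~TeV, against the $4\pm1$~minutes reported for Mkn~501 above 1.2~TeV~\cite{magic}.

\section{Brane-Foam Effects on Charged Probes}

Charge conservation has been invoked to make the foam transparent, or nearly so, to charged strings~\cite{emn,li,source}. However, a string with ends on branes $a$ and $b$ can split into an $a$-defect string and a defect-$b$ string, and these together carry its charge. For a stack of coincident branes and a bare defect, the only group factor in (\ref{start}) is ${\rm Tr}(T^BT^C)\propto\delta^{BC}$. Charged and neutral gauge bosons therefore have the same polarizability.

For $\nu=4$ and $8$, supersymmetry extends this to the fermions and scalars. A defect at rest is annihilated by eight of the sixteen supercharges of the brane world. These eight, $Q_1,\dots,Q_8$, have a definite eigenvalue of the product $\Gamma_{\rm ND}$ of the Dirac matrices in the ND directions. For a momentum along such a direction, $\Gamma^0\Gamma^ik_i$ anticommutes with $\Gamma_{\rm ND}$ and drops out of their algebra. On the massless states of momentum $\vec k$, we thus have
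\begin{equation}
\{Q_I,Q_J\}=2E\,\delta_{IJ}.
\end{equation}
The irreducible representation of this Clifford algebra has dimension sixteen, which is the size of the whole vector multiplet. In forward scattering the defect stays at rest, so the amplitude commutes with these $Q_I$. By Schur's lemma it is proportional to the identity on the multiplet.

Hence \emph{all massless open strings on the stack have the same $\Delta\chi$}, whatever their spin or charge. The argument does not cover chiral matter localized at the intersection of two different stacks.

\section{Conclusions}

We have computed the refractive index of D-particle foam from the world-sheet diagram that describes capture and re-emission. The result is exact in $\alpha'$ and has no adjustable coefficient. It reproduces the Shapiro delay, the known ND form factor and the creation of strings at brane crossings. Below the capture threshold it gives a delay that is positive, independent of polarization and quadratic at leading order. For the type-IA foam, this lowers the string scale required by timing data by about eight orders of magnitude, and it removes the foam as an explanation of the MAGIC lag.

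The calculation is at leading order in $g_s$ and in the density, for static defects and toroidal compactifications. The delay law does not apply to defects whose threshold lies below the photon energy. These include very long attached strings, and $\nu=4$ defects with massless ND strings, for which the static expansion itself breaks down. We have not treated the recoil-induced metrics that underlie other proposed signals, such as the $\omega$-effect in meson factories~\cite{source}. Recoil enters the forward amplitude at the next order in $g_s$, and it should be possible to calculate it in the same way.

\begin{thebibliography}{99}
\bibitem{nature} G.~Amelino-Camelia, J.~Ellis, N.~E.~Mavromatos, D.~V.~Nanopoulos and S.~Sarkar, Nature {\bf 393}, 763 (1998).
\bibitem{Dfoam} J.~Ellis, N.~E.~Mavromatos and M.~Westmuckett, Phys. Rev. D {\bf 70}, 044036 (2004).
\bibitem{sst} N.~Seiberg, L.~Susskind and N.~Toumbas, JHEP {\bf 0006}, 044 (2000).
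\bibitem{emn} J.~Ellis, N.~E.~Mavromatos and D.~V.~Nanopoulos, Phys. Lett. B {\bf 665}, 412 (2008) [arXiv:0804.3566].
\bibitem{li} T.~Li, N.~E.~Mavromatos, D.~V.~Nanopoulos and D.~Xie, Phys. Lett. B {\bf 679}, 407 (2009) [arXiv:0903.1303].
\bibitem{source} N.~E.~Mavromatos, \emph{Probing Lorentz Violating (Stringy) Quantum Space-Time Foam}, arXiv:0909.2319.
\bibitem{magic} J.~Albert {\it et al.} (MAGIC), Astrophys. J. {\bf 669}, 862 (2007).
\bibitem{fermi} A.~A.~Abdo {\it et al.}, Nature {\bf 462}, 331 (2009).
\bibitem{mls} L.~Maccione, S.~Liberati and G.~Sigl, Phys. Rev. Lett. {\bf 105}, 021101 (2010).
\bibitem{reply} J.~Ellis, N.~E.~Mavromatos and D.~V.~Nanopoulos, arXiv:1004.4167.
\bibitem{lima} C.~Li and B.-Q.~Ma, arXiv:2105.06151; Symmetry {\bf 17}, 974 (2025) [arXiv:2508.11172]; C.~Li, arXiv:2606.22855.
\bibitem{eft} R.~C.~Myers and M.~Pospelov, Phys. Rev. Lett. {\bf 90}, 211601 (2003); V.~A.~Kosteleck\'y and M.~Mewes, Phys. Rev. D {\bf 80}, 015020 (2009).
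\bibitem{hk} A.~Hashimoto and I.~R.~Klebanov, hep-th/9611214.
\bibitem{hashimoto} A.~Hashimoto, hep-th/9608127.
\bibitem{abl} I.~Antoniadis, K.~Benakli and A.~Laugier, hep-th/0011281.
\bibitem{bhk} M.~Berg, M.~Haack and J.~U.~Kang, arXiv:1112.5156.
\bibitem{lax} M.~Lax, Rev. Mod. Phys. {\bf 23}, 287 (1951).
\bibitem{jp} U.~Jacob and T.~Piran, JCAP {\bf 0801}, 031 (2008).
\bibitem{lhaaso} Z.~Cao {\it et al.} (LHAASO), Phys. Rev. Lett. {\bf 133}, 071501 (2024) [arXiv:2402.06009].
\bibitem{dkps} M.~R.~Douglas, D.~Kabat, P.~Pouliot and S.~H.~Shenker, hep-th/9608024.
\bibitem{polchinski} J.~Polchinski, \emph{String Theory}, Vol.~2 (Cambridge University Press, 1998), Chs.~12 and 13.
\bibitem{ww} E.~T.~Whittaker and G.~N.~Watson, \emph{A Course of Modern Analysis} (Cambridge University Press, 1927), Chs.~21 and 22.
\bibitem{billo} M.~Bill\'o {\it et al.}, hep-th/9802088.
\bibitem{creation} C.~Bachas, M.~R.~Douglas and M.~B.~Green, hep-th/9705074; U.~Danielsson, G.~Ferretti and I.~R.~Klebanov, hep-th/9705084; O.~Bergman, M.~R.~Gaberdiel and G.~Lifschytz, hep-th/9705130.
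\end{thebibliography}

\end{document}
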